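\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\newcommand{\rF}{\mathrm F}
\newcommand{\tT}{\widetilde{\mathrm T}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sD}{\mathsf D}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmm}{Theorem}

\title{Distributive laws between associative collection monads}
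\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lists, multisets, free bands and finite subsets, each taken with or without
the empty collection, form eight monads on sets. We determine all
distributive laws between any two of them. There are 52, and each is given
by one of nineteen explicit pairs of rewriting rules. In particular, the
nonempty list monad distributes over itself in exactly eighteen ways. The
proof treats a law as a lift of one monad to the algebras of the other, and
bounds the size of its rules by evaluating the lift on the one-element
semigroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and aim}
Beck \cite{Bec69} introduced distributive laws
$\lambda\colon \rS\rT\to\rT\rS$ in order to compose two monads $\bS$ and
$\bT$. His guiding example combines monoids and abelian groups into rings.
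The standard test cases for the theory are the collection types of the Boom
hierarchy \cite{Bun94}, which arise from one binary operation by imposing
some of the axioms of associativity, commutativity, idempotence and
unitality.

Research on these monads has concentrated on the existence of laws. Manes
and Mulry \cite{MM07,MM08} gave general constructions. Obstructions were
found by Plotkin (see \cite{VW06}), by Klin and Salamanca \cite{KS18}, and
systematically by Zwart and Marsden \cite{ZM22,Zwa20}. The last two authors
proved that the list monad does not distribute over itself. They also
pointed out that the \emph{nonempty} list monad does so in at least three
ways, all going back to \cite{MM07,MM08}.

This leaves the problem of finding all laws. Uniqueness theorems are
available when both operations have a neutral element \cite{ZM22}, and for
laws over the powerset monad \cite{GHNSW26}. Bremner and Markl \cite{BM19}
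classified the homogeneous quadratic laws between the associative,
commutative and Lie operads. These results do not cover nonempty lists,
where a rule may have any length and may copy or discard variables. To our
knowledge, it was not known whether the number of laws is finite in this
case. Our aim is to solve the classification problem for all associative
members of the hierarchy.

\subsection{The classification}
Let $\bL,\bM,\bB,\bP$ be the monads whose algebras are, in this order,
monoids, commutative monoids, idempotent monoids, and commutative idempotent
monoids. Let $\bL^+,\bM^+,\bB^+,\bP^+$ be the corresponding monads for
semigroups. We prove:

\begin{thmm}
The number of distributive laws $\rS\rT\to\rT\rS$ is as follows, with $\bS$
labelling the rows and $\bT$ the columns:
$$
\begin{array}{c|cccc|cccc}
 & \bL^+ & \bM^+ & \bB^+ & \bP^+ & \bL & \bM & \bB & \bP\\ \hline
\bL^+ & 18 & 1 & 6 & 1 & 0 & 1 & 0 & 1\\
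\bM^+ & 3 & 2 & 2 & 1 & 0 & 1 & 0 & 1\\
\bB^+ & 4 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
\bP^+ & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\ \hline
\bL & 2 & 1 & 0 & 1 & 0 & 1 & 0 & 1\\
\bM & 0 & 1 & 0 & 1 & 0 & 1 & 0 & 1\\
\bB & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
\bP & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0
\end{array}
$$
\end{thmm}

The laws themselves are listed in Theorem~\ref{main}. Many of the zeros, and
the entries for which both monads have a neutral element, are covered by the
work cited above. Our proof includes them at little extra cost. The new
point is that the list of laws is complete, above all in the upper left
block.

\subsection{Lifts}
In Section~\ref{liftsec} we regard a law as a lift of $\bT$ to the category
of $\bS$-algebras. We write the operation of $\bS$ as a product and that of
$\bT$ as a sum. A lift then expresses each of $(x+y)z$ and $x(y+z)$ as a sum
of products. We single out nineteen pairs of such rules, show that each pair
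belongs to at most one law, and construct the laws.

\subsection{The shape of the rules}
Section~\ref{shapesec} contains the main argument. If the sum is not
idempotent, the lift turns the number of summands into a multiplicative
invariant, with respect to an unknown product on the integers. Associativity
of this product forces each rule to have at most two summands. Counting
letters then leaves finitely many candidates. Idempotent operations are
handled by separate, shorter arguments.

Section~\ref{classsec} decides which candidates are compatible with each
other, and Section~\ref{listsec} discusses the eighteen laws for nonempty
lists.

\section{Lifts}\label{liftsec}

\subsection{The eight monads}\label{monads}
Throughout, $\bS$ and $\bT$ are two of the eight monads. We call $\bS$
commutative, idempotent or unital if its defining axioms include that
property, and likewise for $\bT$. The neutral element of $\bS$, if there is
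one, is its \emph{unit} $1$. That of $\bT$ is its \emph{zero} $0$.

Elements of $\rS X$ are called \emph{words}. We write $\rS^1X$ for
$\rS X\cup\{1\}$, and a factor $z^0$ is understood to be omitted. The
following facts will be used freely.
\begin{enumerate}
\item The set of letters in a word, its \emph{content}, is well defined. So
is the operation of deleting a letter. If $\bS$ is not idempotent, then the
multiplicity of each letter is well defined.
\item If $\bS$ is not commutative, then the first and last letter of a
nonempty word are well defined. So are its longest prefix and longest suffix
avoiding a given letter, as elements of $\rS^1X$. Indeed, passing from $pqr$
to $pqqr$ either leaves such a prefix or suffix alone or doubles one of its
factors.
\item The free band on $x,y$ consists of $x,y,xy,yx,xyx,yxy$.
\end{enumerate}
The same facts apply to sums and their summands.

\begin{lem}\label{assoc}
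If $m\in\rS^1\{x,y\}$ satisfies $m(m(x,y),z)=m(x,m(y,z))$, then
$m\in\{1,x,y,xy,yx\}$.
\end{lem}
\begin{proof}
Suppose that $\bS$ is not idempotent, and that $x,y$ occur $i,j$ times in
$m$. Counting $x$ and $z$ in the identity gives $i^2=i$ and $j=j^2$. If
$\bS$ is idempotent, only $xyx$ and $yxy$ in the free band have to be
excluded. For $m=xyx$, the longest prefixes avoiding $z$ on the two sides
are $xyx$ and $xy$. For $m=yxy$, the longest prefixes avoiding $x$ are $zy$
and $zyz$.
\end{proof}

\subsection{Distributive laws as lifts}
By Beck's theorem \cite{Bec69}, distributive laws $\rS\rT\to\rT\rS$
correspond bijectively to the following structures.

\begin{defn}
A \emph{lift} assigns to each $\bS$-algebra $A$ an $\bS$-algebra $\tT A$
with underlying set $\rT A$, in such a way that the maps
$$
\eta_A\colon A\to\tT A,\qquad
\mu_A\colon\tT\tT A\to\tT A,\qquad
\rT f\colon\tT A\to\tT A'
$$
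are $\bS$-algebra morphisms for all $A$ and all $\bS$-algebra morphisms
$f\colon A\to A'$. Here $\eta$ and $\mu$ are the unit and multiplication of
$\bT$.
\end{defn}

Fix a lift. We identify $A$ with its image in $\tT A$ and put
$\rF X:=\tT(\rS X)$. The elements of $\rF X$ are sums of words, and the law
sends a formal product of sums of letters to its value in $\rF X$.

Every map $X\to\tT A$ extends to a map $\rF X\to\tT A$ that is a morphism of
both $\bS$-algebras and $\bT$-algebras. To see this, extend it to an
$\bS$-algebra morphism $g\colon\rS X\to\tT A$ and take $\mu_A\circ\rT g$.
Hence we may substitute arbitrary elements for the letters in any equation
that holds in $\rF X$.

\begin{defn}
The \emph{rules} of the lift are the sums of words
$$
\alpha(x,y,z):=(x+y)z,\qquad \beta(x,y,z):=x(y+z)
$$
in $\rF\{x,y,z\}$.
\end{defn}

By substitution, the two rules hold as identities in every $\tT A$.
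Associativity of the two operations, and the two ways of expanding
$(x+y)(z+w)$, give
\begin{align}
\alpha(x+y,w,z)&=\alpha(x,y+w,z),\label{E1}\\
\alpha(x,y,z)\,w&=\alpha(x,y,zw),\label{E2}\\
\beta(x,y,z)\,w&=x\,\alpha(y,z,w),\label{E3}\\
\alpha(x,y,z+w)&=\beta(x+y,z,w).\label{E4}
\end{align}
The assignment $A\mapsto(\tT(A^\op))^\op$ is again a lift, the \emph{mirror}
of the given one. Passing to the mirror reverses all words and exchanges the
roles of $\alpha$ and $\beta$. Every statement about one rule therefore has
a mirror statement about the other.

\subsection{The nineteen schemes}
A \emph{scheme} is one of the following pairs $(\alpha,\beta)$. In the first
line, $m$ runs through $x,y,xy,yx$. The scheme $\sR_n'$ is the mirror of
$\sR_n$.
$$
\begin{array}{c|c|c||c|c|c}
 & (x+y)z & x(y+z) & & (x+y)z & x(y+z)\\ \hline
\sC_m & m(x,y)z & x\,m(y,z) & \sD & xz+yz & xy+xz\\ \hline
\sR_1 & xz+y & xy & \sR_1' & xz & xy+z\\
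\sR_2 & x+yz & xz & \sR_2' & yz & y+xz\\
\sR_3 & xz+yz & xy & \sR_3' & xz & xy+xz\\
\sR_4 & xz+yz & xz & \sR_4' & yz & xy+xz\\
\sR_5 & x+yz & xyz & \sR_5' & yxz & y+xz\\
\sR_6 & xz+y & xzy & \sR_6' & xyz & xy+z\\ \hline
\sJ_1 & x+yz & xy+z & \sJ_2 & xz+y & y+xz
\end{array}
$$
If $\bT$ has a zero, we include the identities $0z=z0=0$ in $\sD$. If $\bS$
is commutative, then $\sC_{yx}$ coincides with $\sC_{xy}$ and is not counted
again.

\begin{thm}\label{main}
Every distributive law $\rS\rT\to\rT\rS$ has the rules of one of the
schemes. A scheme belongs to exactly one law for each pair $(\bS,\bT)$
listed next to it below, and to no law for any other pair.
$$
\begin{array}{l|l}
\sC_x,\ \sC_y & \bS\in\{\bL^+,\bM^+\},\ \bT\in\{\bL^+,\bB^+\}\\
\sC_{xy} & (\bL^+,\bL^+),\ (\bM^+,\bL^+),\ (\bM^+,\bM^+)\\
\sC_{yx} & (\bL^+,\bL^+)\\
\sR_1,\ \sR_2,\ \sR_1',\ \sR_2' & (\bL^+,\bL^+),\ (\bB^+,\bL^+)\\
\sR_3,\ \sR_4,\ \sR_3',\ \sR_4' & (\bL^+,\bL^+),\ (\bL^+,\bB^+)\\
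\sR_5,\ \sR_6,\ \sR_5',\ \sR_6' & (\bL^+,\bL^+)\\
\sJ_1,\ \sJ_2 & (\bL^+,\bL^+),\ (\bL,\bL^+)\\
\sD & \bS\ \text{not idempotent},\ \bT\ \text{commutative}
\end{array}
$$
\end{thm}

For a fixed pair $(\bS,\bT)$, the schemes listed have different rules.
Counting them gives the table in the introduction. The rest of this section
proves existence and uniqueness of these laws.

\subsection{A scheme determines the law}
In general, rewriting with $\alpha$ and $\beta$ need not terminate. For the
schemes it does, and we use this in the following form.

\begin{lem}\label{extend}
Fix a scheme, which is to be $\sD$ if $\bT$ has a zero, and an $\bS$-algebra
$A$. Suppose that $\rT A$ carries an $\bS$-algebra structure which has $A$
as a subalgebra and satisfies the identities of the scheme. Let $B$ be both
an $\bS$-algebra and a $\bT$-algebra, satisfying the same identities. If a
$\bT$-algebra morphism $f\colon\rT A\to B$ restricts to an $\bS$-algebra
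morphism on $A$, then it is an $\bS$-algebra morphism.
\end{lem}
\begin{proof}
The unit, if present, lies in $A$, and products with $0$ are preserved by
assumption. We first prove that $f(cv)=f(c)f(v)$ for $c\in A$ and
$v\in\rT A$, and that $cv\in A$ if $\beta$ is a word. We use induction on
the least number of summands needed to write $v$. The case $v\in A$ is
clear. Otherwise write $v=v'+v''$ with $v',v''$ shorter. If $\beta$ is a
sum, then the two summands of $\beta(c,v',v'')$ are among
$v',v'',cv',cv''$, and the induction hypothesis applies. If $\beta$ is a
word, then $cv$ is one of $cv'$, $cv''$, $(cv')v''$, $(cv'')v'$, and we
apply the hypothesis once or twice.

Next, $f(uv)=f(u)f(v)$ for all $v$ follows by the same induction on $u$.
Indeed, for $u=u'+u''$, the element $uv=\alpha(u',u'',v)$ is formed from
$u',u'',v$ using only addition and left multiplication by $u'$ or $u''$.
\end{proof}

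\begin{prop}\label{unique}
Fix a scheme as in Lemma~\ref{extend}.
\begin{enumerate}
\item At most one lift satisfies its identities.
\item Suppose that, for every $\bS$-algebra $A$, we are given a structure on
$\rT A$ as in that lemma. Then these structures form a lift.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply the lemma to the identity map between two such structures on
$\rT A$. For (2), apply it to $\rT f$ and to $\mu_A$. Their restrictions are
$\eta_{A'}\circ f$ and the identity of $\rT A$.
\end{proof}

\subsection{Constructions}
The law $\sD$ is the classical one. The laws $\sJ_1$, $\sC_x$ and $\sC_y$ on
nonempty lists are the three examples from \cite{MM07,MM08,ZM22}.

\begin{prop}\label{exist}
All laws listed in Theorem~\ref{main} exist.
\end{prop}
\begin{proof}
We give products on $\rT A$ to which Proposition~\ref{unique}(2) applies.
Each of them visibly extends the product of $A$. Let $u=a_1+\dots+a_p$ and
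$v=b_1+\dots+b_q$ with $a_i,b_j\in A$. For $m=x,y,xy,yx$, define
$m^*(u)\in A$ to be, respectively,
$$
a_1,\qquad a_p,\qquad a_1\cdots a_p,\qquad a_p\cdots a_1.
$$
This is well defined for the pairs $(\bS,\bT)$ for which we use it, and
$m^*(u+v)=m(m^*(u),m^*(v))$.

For $\sC_m$, put $uv:=m^*(u)m^*(v)$. This product is associative, and it is
commutative if $A$ is. The map $m^*\colon\rT A\to A$ is multiplicative, so
\begin{equation}\label{fold}
m^*(m(u,v))=m(m^*(u),m^*(v))=m^*(u+v).
\end{equation}
A product depends only on the images of its factors under $m^*$. Hence
(\ref{fold}) gives both rules.

For $\sR_n$, choose $m$ such that $\beta=x\,m(y,z)$. For $c\in A$, let
$u\triangleleft c$ be obtained by multiplying on the right by $c$ the first
summand of $u$ if $n=1,6$, the last summand if $n=2,5$, and every summand if
$n=3,4$. In all six cases,
$$
(u\triangleleft c)\triangleleft d=u\triangleleft cd,\qquad
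m^*(u\triangleleft c)=m^*(u)\,c.
$$
Put $uv:=u\triangleleft m^*(v)$. The second equation says that $m^*$ is
multiplicative, and the first then gives associativity. The rule $\alpha$
holds by the definition of $\triangleleft$, and $\beta$ follows from
(\ref{fold}). For $n=3,4$, the construction also makes sense when
$\bT=\bB^+$. For $n=1,2$ and $A$ a band, we have $uu=u$, as is required when
$\bS=\bB^+$. Taking mirrors gives $\sR_n'$.

For $\sJ_1$, put
$$
uv:=a_1+\dots+a_{p-1}+a_pb_1+b_2+\dots+b_q.
$$
Both bracketings of a triple product concatenate the three sums and multiply
the summands that meet at the joints. So the product is associative. It
satisfies both rules, and a unit of $A$ is a unit for it. Transporting it
along the reversal of sums gives $\sJ_2$.

For $\sD$, put $uv:=\sum_{i,j}a_ib_j$. As $\bT$ is commutative, this is well
defined and associative, and it satisfies the identities. It is commutative
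or unital whenever $A$ is.
\end{proof}

\section{The shape of the rules}\label{shapesec}

We now fix an arbitrary lift with rules $\alpha,\beta$. In
Sections~\ref{lengths}--\ref{idemprod}, $\bT$ is assumed not to be
idempotent.

\subsection{Lengths}\label{lengths}
Let $\ell(u)$ be the number of summands of $u\in\rF X$. If $\mathbf 1$ is
the one-element $\bS$-algebra, then $\rT\mathbf 1$ is the additive semigroup
of positive integers, with $0$ adjoined if $\bT$ has a zero. The map $\ell$
is $\rT$ applied to $\rS X\to\mathbf 1$. So the product $*$ of
$\tT\mathbf 1$ is an associative operation with
$$
\ell(uv)=\ell(u)*\ell(v),\qquad 1*1=1.
$$
We have $p*q\ge1$ for $p,q\ge1$. This needs proof only if $\bT$ has a zero.
In that case $(x_1+\dots+x_p)(y_1+\dots+y_q)$ is nonzero, because it becomes
$x_1y_1$ when $0$ is substituted for all other letters.

Put
$$
a:=\ell(\alpha)=2*1,\qquad b:=\ell(\beta)=1*2,\qquad
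\alpha=u_1+\dots+u_a,
$$
where the $u_j$ are words. Then $a=b$ if $\bS$ is commutative. For a word
$u$ in $x,y,z$, we write $u(p,q,r)$ for its value in $\tT\mathbf 1$. The
rule $\alpha$ gives
\begin{equation}\label{count}
(p+q)*r=\sum_{j=1}^a u_j(p,q,r).
\end{equation}
Together with its mirror, this shows that for positive $p,q$,
\begin{equation}\label{lower}
p*q\ge a\quad\text{if } p\ge2,\qquad\qquad p*q\ge b\quad\text{if } q\ge2.
\end{equation}

\subsection{Rules with one summand}

\begin{lem}\label{word}
Suppose that $b=1$. Then $\bS$ has no unit, and $\beta=x\,m(y,z)$ with
$m\in\{x,y,xy,yx\}$. If $c$ is a word and $t\neq0$, then $ct$ is a word
having $c$ as a left factor.
\end{lem}
\begin{proof}
A unit would give $\beta(1,y,z)=y+z$, which is not a word. The mirror of
(\ref{E2}) is the equality of words
$$
w\,\beta(x,y,z)=\beta(wx,y,z).
$$
It shows that $x$ occurs in $\beta$, and that it occurs exactly once if
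$\bS$ is not idempotent. So $\beta=x\,m(y,z)$ for some $m\in\rS^1\{x,y\}$ if
$\bS$ is commutative. If $\bS$ is not commutative, the same follows by
comparing the longest suffixes of the two sides that avoid $w$.

The assertion about $ct$ follows by induction on $\ell(t)$: we have
$c(t'+t'')=c\,m(t',t'')$, and the right side can be multiplied out from left
to right. Evaluating $x(y+z+w)$ in this way for both bracketings of the sum
gives
$$
x\,m(m(y,z),w)=x\,m(y,m(z,w)).
$$
We delete $x$ and apply Lemma~\ref{assoc}.

It remains to exclude $m=1$, that is, $x(y+z)=x$. If $a\ge2$, then $(y+z)w$
is a sum of two elements, so (\ref{E3}) reads $xw=x$, which is false. If
$a=1$, the mirror of what has been proved gives $\alpha=m'(x,y)z$ with
$m'\in\rS^1\{x,y\}$. Now (\ref{E3}) reads $xw=x\,m'(y,z)w$, so $m'=1$. Then
(\ref{E4}) reads $z+w=x+y$, which is false as well.
\end{proof}

\subsection{Rules with several summands}
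The next result excludes long rules.

\begin{prop}\label{sum}
Suppose that $\bS$ is not idempotent and that $a\ge2$. Then
$\alpha=xz^i+yz^j$ with $i,j\in\{0,1\}$.
\end{prop}
\begin{proof}
We first show that $a=2$ and that
\begin{equation}\label{separated}
u_1\text{ becomes }x\text{ and }u_2\text{ becomes }y
\text{ when }z\text{ is deleted},
\end{equation}
after renumbering the summands if $\bT$ is commutative. If $\bS$ has a unit,
this is the equation $\alpha(x,y,1)=x+y$. So assume that it has none. Then
all $u_j$ are nonempty.

If $b\ge2$, say that a letter \emph{leads} in a word if it occurs in it. If
$b=1$, then $\bS$ is not commutative because $a\neq b$, and we say that a
letter leads in a word if it is the first letter. Let $n\ge2$. By
(\ref{lower}) and Lemma~\ref{word}, we have $u(n,1,1)\ge2$ if $x$ leads in
$u$, and $u(n,1,1)=1$ otherwise. The same holds for $y$ and $u(1,n,1)$. By
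(\ref{count}),
$$
\sum_{j=1}^a u_j(n,1,1)=(n+1)*1=\sum_{j=1}^a u_j(1,n,1).
$$
Hence one of the following holds:
\begin{enumerate}
\item Neither $x$ nor $y$ leads in any $u_j$.
\item Each of $x,y$ leads in some $u_j$, and $k*1>a$ for all $k\ge3$.
\end{enumerate}
To exclude (1), write (\ref{E2}) in the form
\begin{equation}\label{iterate}
\alpha(u_1,\,u_2+\dots+u_a,\,w)=\alpha(x,y,zw).
\end{equation}
If (1) holds and $b\ge2$, all $u_j$ are powers of $z$. Then $z$ occurs on
the right of (\ref{iterate}) but not on the left. If (1) holds and $b=1$,
all $u_j$ begin with $z$. Then the summands on the right begin with $z$,
while those on the left begin with $w$ by Lemma~\ref{word}. Thus (2) holds.
On the other hand,
$$
a*1=(2*1)*1=2*(1*1)=a.
$$
Therefore $a=2$.

Both sides of (\ref{iterate}) are now obtained by substituting words into
$\alpha$. Let $x$ and $y$ occur $c$ and $d$ times in $\alpha$, so that
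$c,d\ge1$. Writing $|u|$ for the number of letters of $u$ and counting the
letters other than $w$ in (\ref{iterate}), we get
$$
c\,|u_1|+d\,|u_2|=|u_1|+|u_2|.
$$
Hence $c=d=1$. If $x$ and $y$ were in the same summand of $\alpha$, the
other summand would be a power of $z$. The left side of (\ref{iterate})
would then have a power of $w$ as a summand, and the right side has none.
Finally, suppose that $\bT$ is not commutative and that $y$ occurs in $u_1$.
Then the first summand on the left contains $u_2$, and hence $x$, while the
first summand on the right does not contain $x$. This proves
(\ref{separated}).

We now determine the exponents, whether or not $\bS$ has a unit. If $\bS$ is
not commutative, write $u_1=z^hxz^i$. Comparing the summands that contain
$x$ in (\ref{iterate}) gives
$$
w^hz^h\,x\,z^iw^i=(zw)^h\,x\,(zw)^i.
$$
So $h=0$ and $i\le1$, and the same argument applies to $u_2$. If $\bS$ is
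commutative, write $u_1=xz^i$ and $u_2=yz^j$. Then (\ref{E1}) reads
$$
xz^{i^2}+yz^{ij}+wz^j=xz^i+yz^{ij}+wz^{j^2},
$$
so $i,j\in\{0,1\}$.
\end{proof}

\subsection{Idempotent products}\label{idemprod}

\begin{prop}\label{bandprod}
If $\bS$ is idempotent, then $\bS=\bB^+$, and $(\alpha,\beta)$ is one of
$\sR_1,\sR_2,\sR_1',\sR_2'$.
\end{prop}
\begin{proof}
We have $2*2=2$. Suppose that $a,b\ge2$. By (\ref{count}) and (\ref{lower}),
the equation $2=\sum_j u_j(1,1,2)$ shows that $z$ does not occur in
$\alpha$. By the mirror argument, $x$ does not occur in $\beta$. So the
element in (\ref{E4}) involves only $x,y$, and also only $z,w$. It thus
involves no letter at all, yet it becomes $x+y$ when we substitute $x,y$ for
$z,w$. This is impossible.

After passing to the mirror if necessary, we may assume that $b=1$. By
Lemma~\ref{word}, $\bS$ has no unit and $\beta=x\,m(y,z)$ with $m\neq1$.
Thus
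$$
x+y=(x+y)(x+y)=(x+y)\,m(x,y)=\alpha(x,y,m(x,y)).
$$
It follows that $a=2\neq b$, so $\bS=\bB^+$. In the free band
$m(y,z)\neq m(z,y)$, so $\bT$ is not commutative, and
\begin{equation}\label{retract}
u_1(x,y,m(x,y))=x,\qquad u_2(x,y,m(x,y))=y.
\end{equation}
After deleting $x$, equation (\ref{E3}) becomes
\begin{equation}\label{bandE3}
m(y,z)\,w=m\bigl(u_1(y,z,w),u_2(y,z,w)\bigr).
\end{equation}
So $z$ occurs in $u_1$ or in $u_2$. If it occurs in $u_1$, then
(\ref{retract}) forces $m=x$ and then $u_2=y$, and (\ref{bandE3}) gives
$u_1=xz$. This is $\sR_1$. If it occurs in $u_2$, we obtain $\sR_2$ in the
same way.
\end{proof}

\subsection{Idempotent sums}
The first half of the next proof is a form of Plotkin's argument, \emph{cf.}
\cite{VW06,KS18,ZM22}.

\begin{prop}\label{bandsum}
If $\bT$ is idempotent, then $\bS$ is not idempotent, and
$$
\alpha\in\{xz,\ yz,\ xz+yz\},\qquad \beta\in\{xy,\ xz,\ xy+xz\}.
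$$
\end{prop}
\begin{proof}
Let $\supp t$ be the set of summands of $t\in\rF X$. It is compatible with
substituting letters for letters.

Suppose that $\bS$ is idempotent, and put $\pi:=(x+y)(z+w)$. Substituting
$x$ for $y$ and $z$ for $w$ turns $\pi$ into $xz$, and so turns every word
in $\supp\pi$ into $xz$. Substituting $x,y$ for $z,w$ turns $\pi$ into
$x+y$. Hence every word in $\supp\pi$ has content $\{x,z\}$ or $\{y,w\}$,
and both cases occur. By the first substitution again,
$\supp\pi=\{xz,yw\}$. Substituting only $z$ for $w$, or only $x$ for $y$,
now gives
$$
\supp\alpha=\{xz,yz\},\qquad \supp\bigl(x(z+w)\bigr)=\{xz,xw\}.
$$
But then $\pi=\alpha(x,y,z+w)$ has the summand $xw$, a contradiction.

So $\bS$ is not idempotent. As $\alpha(x,x,z)=xz$, the set $\supp\alpha$ is
a nonempty subset of $\{xz,yz\}$. Write $\alpha=p(xz,yz)$ with
$0\neq p\in\rT\{x,y\}$. Equation (\ref{E1}) says that $p$ is associative. By
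Lemma~\ref{assoc}, applied to $\bT$, it is one of $x$, $y$, $x+y$, $y+x$. In
the last case, (\ref{E2}) reads $xzw+yzw=yzw+xzw$. Then $\bT$ is commutative
and $p=x+y$. The statement on $\beta$ is the mirror statement.
\end{proof}

\section{The classification}\label{classsec}

\subsection{Compatibility of the two rules}
The monads $\bS$ and $\bT$ are again arbitrary among the eight.

\begin{prop}\label{schemes}
The pair $(\alpha,\beta)$ is one of the nineteen schemes. If it is $\sD$,
then $\bT$ is commutative.
\end{prop}
\begin{proof}
By Propositions~\ref{bandprod} and~\ref{bandsum}, we may assume that $\bS$
is not idempotent. By Lemma~\ref{word}, Propositions~\ref{sum}
and~\ref{bandsum}, and their mirrors,
$$
\alpha=m'(x,y)z\ \text{ or }\ xz^i+yz^j,\qquad\qquad
\beta=x\,m(y,z)\ \text{ or }\ x^ky+x^lz,
$$
where $m,m'\in\{x,y,xy,yx\}$ and $i,j,k,l\in\{0,1\}$. If $\bT$ is
idempotent, all exponents that appear are $1$.

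If both rules are words, then (\ref{E3}) gives $m=m'$. This is $\sC_m$.

Suppose that $\alpha$ is a sum and $\beta$ is a word. Then $\bS$ is not
commutative, and (\ref{E3}) becomes
$$
m(y,z)\,w=m(yw^i,zw^j).
$$
For $m=x$ this means $i=1$, and for $m=y$ it means $j=1$. For $m=xy$ it
means $(i,j)=(0,1)$, and for $m=yx$ it means $(i,j)=(1,0)$. These are the
six schemes $\sR_n$. The mirror case gives the $\sR_n'$.

If both rules are sums, then (\ref{E4}) reads
\begin{equation}\label{square}
x(z+w)^i+y(z+w)^j=(x+y)^kz+(x+y)^lw.
\end{equation}
When all exponents are $1$, this is
$$
xz+xw+yz+yw=xz+yz+xw+yw,
$$
which holds only if $\bT$ is commutative. This is $\sD$. Otherwise $\bT$ is
not idempotent, and counting summands in (\ref{square}) gives $i+j=k+l$. The
value $0$ would mean $x+y=z+w$, so $i+j=k+l=1$. Then $\alpha$ is not
symmetric in $x,y$, so $\bT$ is not commutative. For $(i,j,k,l)=(0,1,0,1)$
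and $(1,0,1,0)$, equation (\ref{square}) becomes
$$
x+z+yw=z+x+yw,\qquad xz+w+y=xz+y+w,
$$
respectively, and both are false. The two remaining cases are $\sJ_1$ and
$\sJ_2$.
\end{proof}

\subsection{Zeros}

\begin{lem}\label{zero}
If $\bT$ has a zero, then the scheme is $\sD$, and $0z=z0=0$.
\end{lem}
\begin{proof}
We have $\alpha(x,0,z)=xz$ and $\alpha(0,y,z)=yz$. Also, $\gamma(z):=0z$
involves no letter other than $z$.

If $\alpha=xz^i+yz^j$, the two equations force $i=j=1$. Then
$xz+\gamma(z)=xz$, so $\gamma(z)=0$. If $\alpha=xz$, the second equation
gives $\gamma(z)=yz$, which is impossible. Likewise $\alpha\neq yz$. The
mirror statements hold for $\beta$. Among the schemes, this leaves only
$\sD$, $\sC_{xy}$ and $\sC_{yx}$.

In the last two cases neither monad is idempotent, by
Propositions~\ref{bandprod} and~\ref{bandsum}. One of the two equations
above gives $\gamma(yz)=yz$, and hence $\gamma(z)=z$. But then
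$$
y+z=0(y+z)=0\,m(y,z)=m(y,z),
$$
which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{schemes} and Lemma~\ref{zero}, every law satisfies the
identities of a scheme. By Propositions~\ref{unique} and~\ref{exist}, each
listed case gives exactly one law. It remains to show that no other pairs
$(\bS,\bT)$ occur. We use three immediate constraints:
\begin{enumerate}
\item If $\bS$ is commutative, then $\beta(x,y,z)=\alpha(y,z,x)$.
\item If $\bT$ is commutative, then $\alpha$ is symmetric in $x,y$ and
$\beta$ is symmetric in $y,z$.
\item If $\bS$ has a unit, then $\alpha(x,y,1)=x+y$ and $\beta(1,y,z)=y+z$,
so neither rule is a word.
\end{enumerate}

For $\sD$, the monad $\bT$ is commutative by Proposition~\ref{schemes}, and
$\bS$ is not idempotent by Propositions~\ref{bandprod} and~\ref{bandsum}.
For all other schemes, $\bT$ has no zero by Lemma~\ref{zero}.

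For $\sJ_1$ and $\sJ_2$, neither monad is commutative, by (1) and (2).
Neither is idempotent, by Propositions~\ref{bandprod} and~\ref{bandsum}. So
$\bT=\bL^+$, and $\bS$ is $\bL^+$ or $\bL$.

For $\sR_n$ and $\sR_n'$, constraints (1) and (3) give
$\bS\in\{\bL^+,\bB^+\}$, and then (2) gives $\bT\in\{\bL^+,\bB^+\}$. If
$\bT=\bB^+$, then $\bS=\bL^+$ and $n\in\{3,4\}$ by
Proposition~\ref{bandsum}. If $\bT=\bL^+$ and $\bS=\bB^+$, then
$n\in\{1,2\}$ by Proposition~\ref{bandprod}.

For $\sC_m$, constraint (3) and Propositions~\ref{bandprod}
and~\ref{bandsum} give $\bS\in\{\bL^+,\bM^+\}$. If $m$ is $x$ or $y$, then
(2) gives $\bT\in\{\bL^+,\bB^+\}$. If $m$ is $xy$ or $yx$, then
Proposition~\ref{bandsum} gives $\bT\in\{\bL^+,\bM^+\}$, and by (2) the case
$\bT=\bM^+$ requires $\bS=\bM^+$. \qed

\section{Nonempty lists}\label{listsec}

\subsection{The eighteen laws}
Let $\bS=\bT=\bL^+$. In list notation, $(x+y)(z+w)$ is the image of
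$[[x,y],[z,w]]$ under the law. For instance, the value $x+yz+w$ stands for
$[[x],[y,z],[w]]$. The eighteen values are:
$$
\begin{array}{c|l||c|l||c|l}
\sC_x & xz & \sR_1 & xz+y & \sR_1' & xz+w\\
\sC_y & yw & \sR_2 & x+yw & \sR_2' & z+yw\\
\sC_{xy} & xyzw & \sR_3 & xz+yz & \sR_3' & xz+xw\\
\sC_{yx} & yxwz & \sR_4 & xw+yw & \sR_4' & yz+yw\\
\sJ_1 & x+yz+w & \sR_5 & x+yzw & \sR_5' & z+yxw\\
\sJ_2 & z+xw+y & \sR_6 & xwz+y & \sR_6' & xyz+w
\end{array}
$$

\begin{cor}
A distributive law of $\bL^+$ over itself is determined by its value on
$[[x,y],[z,w]]$. Up to reversing products and reversing sums, there are six
laws, represented by $\sC_x,\sC_{xy},\sR_1,\sR_3,\sR_5,\sJ_1$. The only
invertible laws are $\sJ_1$ and $\sJ_2$.
\end{cor}
\begin{proof}
The values above are distinct. Reversing sums exchanges $\sC_x$ with
$\sC_y$, $\sC_{xy}$ with $\sC_{yx}$, $\sJ_1$ with $\sJ_2$, and $\sR_{2n-1}$
with $\sR_{2n}$. Reversing products is passing to the mirror. This gives the
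six orbits.

If $\beta$ is a word, then $[[x],[y,z]]$ has the same image as the list of
singletons spelling $\beta$, so the law is not injective. The mirror
argument applies if $\alpha$ is a word. This leaves $\sJ_1$ and $\sJ_2$. A
nonempty list of nonempty lists is a string of letters with two kinds of
separator, and $\sJ_1$ interchanges the two kinds. So $\sJ_1$ is invertible,
and hence so is $\sJ_2$.
\end{proof}

\subsection{Laws that neither copy nor discard}
We end with the laws that also make sense for vector spaces.

\begin{exa}
In exactly eight of the eighteen laws, each letter occurs once in each rule.
They are
$$
\sC_{xy},\quad\sC_{yx},\quad\sR_5,\quad\sR_6,\quad\sR_5',\quad\sR_6',\quad
\sJ_1,\quad\sJ_2.
$$
For these, the formulas in Proposition~\ref{exist} are multilinear. They
therefore define products on $\bigoplus_{p\ge1}A^{\otimes p}$ for any
nonunital associative algebra $A$ over a field, and hence distributive laws
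of the reduced tensor algebra monad over itself. The rules of $\sJ_1$ and
$\sJ_2$ contain each operation once, so these two laws are of the
homogeneous kind classified in \cite{BM19}. Each of the other six has a rule
that replaces a sum by a product, and is not of that kind.
\end{exa}

\end{document}
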